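\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\chit{\chi_{\rm top}}
\def\bbp{\mathbb P}
\def\calo{\mathcal O}
\def\Alb{{\rm Alb}}

\begin{document}

\title[Singular fibers with non-compact Jacobians]
{A short proof of the lower bound for the number of singular fibers with non-compact Jacobians over $\bbp^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Tan, Xu and Zuo showed that a non-isotrivial semi-stable family of complex curves of genus $g\geq5$ over $\bbp^1$ has at least five fibers with non-compact Jacobians. We give a simpler proof, in which Moriwaki's inequality is replaced by Max Noether's theorem and the Cornalba--Harris formula for hyperelliptic curves. The proof works for all $g\geq 4$, and this range is optimal.
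\end{abstract}

\maketitle

\section{Introduction}
Consider a non-isotrivial semi-stable fibration $f:X\to\bbp^1$ of genus $g\geq1$ over $\mathbb C$. It has $s$ singular fibers, of which $s_{nc}$ have a non-compact Jacobian. We are interested in how small $s_{nc}$ can be.

For $s$, one has Beauville's bound $s\geq4$ (cf. \cite{Be81}), which Tan \cite{Ta95} improved to $s\geq5$ for $g\geq2$. Viehweg and Zuo \cite{VZ04} obtained $s_{nc}\geq4$, related the case of equality to Shimura curves, and conjectured that equality is impossible in large genus. Another proof of $s_{nc}\geq4$ is in \cite{LTYZ}. Kukulies \cite{Ku10} settled the conjecture for regular surfaces $X$. Lu, Tan, Xu and Zuo \cite[Theorem 1.2]{LTXZ} settled it in general, by showing that $s_{nc}\geq5$ for $g\geq5$.

The purpose of this note is to simplify the proof of their theorem. The argument covers genus four as well.

\begin{theorem}\label{main}
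If $g\geq4$, then $s_{nc}\geq5$.
\end{theorem}

\begin{remarks}
(i). Families with $s_{nc}=4$ are known in genera $1$, $2$ and $3$ (cf. \cite{Be82,LTYZ,LZ19}), so the hypothesis on $g$ cannot be weakened. In genus four the argument of \cite{LTXZ} applies only to regular $X$, and the irregular case seems to be new.

(ii). In a recent preprint on the Coleman--Oort conjecture, Chen \cite[Theorem 4.1]{Ch26} bounds by three the rank of the moving part of the Hodge bundle on a non-compact Shimura curve with unramified Torelli lift. Together with \cite{VZ04} and \cite{LTYZ}, this offers another route to the case $g\geq5$. It passes through the uniformizing variation of Hodge structure, the relative Abel map and plumbing expansions of periods.
\end{remarks}

As in \cite{LTXZ}, we assume $s_{nc}=4$ and compare an upper and a lower bound for $K_f^2$. The upper bound comes from Miyaoka's inequality and is essentially theirs; we prove the case we need with one explicit cyclic cover. The simplification lies in the lower bound. In \cite{LTXZ} it rests on Moriwaki's inequality \cite{Mo98}, a consequence of his relative Bogomolov inequality. For irregular $X$ it needs in addition Yu's theorem \cite{Yu10} that $s\geq6$, and an estimate of Zamora obtained from Mumford's vanishing theorem. We use none of these.

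Instead we use the fact that $f_*\omega_{X/\bbp^1}$ is an explicit sum of line bundles. If the general fiber is not hyperelliptic, a basis of quadratic differentials made of products of $1$-forms then gives a non-zero determinant, whose degree we can estimate. Its zeros at the fibers with compact Jacobians cancel exactly the contribution of these fibers to the upper bound. If the general fiber is hyperelliptic, the formula of Cornalba and Harris \cite{CH88} does the same job. Both tools are familiar in this subject. Konno \cite{Ko93} derived slope inequalities from the multiplication map. Lu and Zuo \cite{LZ19} used that map, with local terms at fibers with compact Jacobians, when the Hodge bundle is semi-stable, and they applied the Cornalba--Harris formula to hyperelliptic Shimura curves.

Section \ref{secpre} sets up the notation and determines the Hodge bundle when $s_{nc}\leq4$. Theorem \ref{main} is proved in Section \ref{secmain}.

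\section{Preliminaries}\label{secpre}
The standard facts used below can be found in \cite{ACG,BHPV}. The ground field is $\mathbb C$, except in Lemma \ref{count} and Remark \ref{charp}.

Let $f:X\to B$ be a semi-stable fibration of genus $g$ over a curve of genus $b$, with $X$ smooth and relatively minimal. Put $\chi_f=\deg f_*\omega_{X/B}$ and $K_f^2=\omega_{X/B}^2$, and let $\delta_f$ be the total number of nodes in the fibers. Then
\begin{equation}\label{inv}
\left\{
\begin{aligned}
\chi(\calo_X)&=\chi_f+(g-1)(b-1),&\qquad K_X^2&=K_f^2+8(g-1)(b-1),\\
\chit(X)&=\delta_f+4(g-1)(b-1),& 12\chi_f&=K_f^2+\delta_f.
\end{aligned}\right.
\end{equation}
Suppose that $g\geq2$ and $f$ is non-isotrivial. Then $\chi_f>0$ and $\omega_{X/B}$ is nef. By Riemann--Roch, $f_*\omega_{X/B}^{\otimes2}$ has rank $3g-3$ and degree $K_f^2+\chi_f$.

For a fiber $F$, let $l(F)$ be the number of its components and $g(F)$ the sum of their geometric genera. The dual graph of $F$ has first Betti number $g-g(F)$, so $F$ has $g-g(F)+l(F)-1$ nodes. The Jacobian of $F$ is compact exactly when $g(F)=g$, that is, when all nodes are separating. A separating node has \emph{type} $i$ if its two sides have arithmetic genera $i\leq g-i$.

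For $g\geq2$, contracting the $(-2)$-curves in the fibers gives the stable model, whose fibers we write as $\overline F$. At a node of $\overline F$ this model has an equation $xy=t^m$, and $m$ is the \emph{thickness} of the node. Above it $X$ contains a chain of $m-1$ $(-2)$-curves and $m$ nodes of $F$. If the node is separating, these $m$ nodes have the same type as it does.

Following \cite{LTXZ}, we write $\Upsilon_{ct}$ and $\Upsilon_{nc}$ for the sets of singular fibers with compact and non-compact Jacobians. For a fiber or a set of fibers of $f$, the symbols $\delta$, $\delta_i$ and $\delta_h$ count all nodes, nodes of type $i$, and nodes of type at least $2$. The two numbers that matter for us are
\[
w=2\delta_1(\Upsilon_{ct})+3\delta_h(\Upsilon_{ct}),\qquad
\nu=\sum_{F\in\Upsilon_{nc}}\#\{\text{nodes of }\overline F\}.
\]

From now on $B=\bbp^1$. Let $q=\dim\Alb(X)=b_1(X)/2$, and let $\rho$ be the Picard number of $X$. The next two lemmas are known (cf. \cite{Be81,LTYZ} and \cite[\S\,4]{LTXZ}). We include the proofs, which go back to Beauville.

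\begin{lemma}\label{count}
Over any algebraically closed field, every fiber satisfies $g(F)\geq q$, and
\begin{equation}\label{eqcount}
s_{nc}\,(g-q)\ \geq\sum_{F\in\Upsilon_{nc}}\big(g-g(F)\big)\ \geq\ 4(g-q)+b_2(X)-\rho.
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be the quotient of $\Alb(X)$ by the images of the Jacobians of the normalized components of $F$. The map $X\to A$ contracts $F$, hence all fibers. It therefore factors through $\bbp^1$ and is constant. As its image generates $A$, we get $A=0$. This gives $g(F)\geq q$ and the first inequality.

By Zariski's lemma, $\rho\geq2+\sum_F(l(F)-1)$. Since $\chit(X)=2-4q+b_2(X)$, \eqref{inv} gives
\[
4(g-q)+b_2(X)-2=\delta_f\leq\sum_{F\in\Upsilon_{nc}}\big(g-g(F)\big)+\rho-2.\qedhere
\]
\end{proof}

\begin{remark}\label{charp}
If $\Upsilon_{nc}\neq\emptyset$, then $g>q$, and \eqref{eqcount} together with $b_2\geq\rho$ gives $s_{nc}\geq4$. In positive characteristic, with $\ell$-adic Betti numbers, this is \cite[Theorem 1.4]{LTXZ} with its original proof.
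\end{remark}

\begin{lemma}\label{four}
Assume that $f$ is non-isotrivial, $g\geq2$ and $s_{nc}\leq4$. Then $s_{nc}=4$, $q\leq1$, $\chi_f=g-q$, $g(F)=q$ for every $F\in\Upsilon_{nc}$, and
\[
f_*\omega_{X/\bbp^1}\cong\calo(1)^{\oplus(g-q)}\oplus\calo^{\oplus q}.
\]
\end{lemma}
\begin{proof}
As $b_2-\rho\geq2p_g(X)$, \eqref{eqcount} forces $p_g(X)=0$. Hence $g-q=\chi_f>0$, and both inequalities in \eqref{eqcount} are equalities. So $s_{nc}=4$ and $g(F)=q$ for $F\in\Upsilon_{nc}$.

Suppose $q\geq2$. Since $p_g(X)=0$, the Albanese image of $X$ is a smooth curve of genus $q$. All fibers of $f$ have the same degree $d$ over this curve, and $d>0$ because the Albanese map does not factor through $\bbp^1$. Hurwitz's formula applied to a fiber with $g(F)=q$ gives $d=1$. Then $g=q$, which is false. Thus $q\leq1$.

Finally write $f_*\omega_{X/\bbp^1}=\bigoplus\calo(d_i)$. From $p_g(X)=0$ we get $d_i\leq1$ for all $i$, and $\sum(1-d_i)=g-\chi_f=q\leq1$.
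\end{proof}

\section{Lower bound for $s_{nc}$}\label{secmain}
Throughout this section $f:X\to\bbp^1$ is non-isotrivial and semi-stable, with $g\geq3$. We bound $K_f^2-w$ from above in Section \ref{secupper}, prepare the lower bounds in Section \ref{seclower}, and compare them in Section \ref{secproof}.

\subsection{The upper bound from Miyaoka's inequality}\label{secupper}
We use the inequality in the following form.

\begin{theorem}[{\cite[Corollary 1.3]{Mi84}}]\label{miyaoka}
Let $S$ be a smooth projective surface with $K_S$ nef, and $T\subset S$ a reduced normal crossing curve. Suppose that $S\setminus T$ contains pairwise disjoint chains of $(-2)$-curves of types $A_{r_1-1},\dots,A_{r_n-1}$. Then
\[
(K_S+T)^2\leq3\Big(\chit(S)-\chit(T)-\sum_{i=1}^n\big(r_i-\tfrac1{r_i}\big)\Big).
\]
\end{theorem}

The base change in the next proof comes from \cite{Vo88,Ta95}, and the use of elliptic tails from \cite{LZ19} and \cite[Corollary 3.4]{LTXZ}. Unlike the latter, we count the nodes of $\Upsilon_{nc}$ on the stable model.

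\begin{lemma}\label{upper}
If $s_{nc}=4$, then for every integer $e\geq2$,
\begin{equation}\label{equpper}
K_f^2-w\leq4(g-1)\Big(1-\frac2e\Big)+\frac{3\nu}{e^2}.
\end{equation}
\end{lemma}
\begin{proof}
Choose the coordinate $t$ so that $\Upsilon_{nc}$ lies over $a_1,\dots,a_4\in\mathbb C$. The cyclic cover
\[
u^e=\frac{(t-a_1)(t-a_2)}{(t-a_3)(t-a_4)}
\]
has genus $e-1$, is totally ramified over the $a_i$, and is unramified elsewhere. Let $S$ be the minimal resolution of the pull-back of $X$. As the new base has positive genus, $K_S$ is nef. By \eqref{inv},
\[
K_S^2=eK_f^2+8(g-1)(e-2),\qquad\chit(S)=e\delta_f+4(g-1)(e-2).
\]

Each of the $\nu$ nodes of the stable fibers over the $a_i$ gives a chain of type $A_{r-1}$ in $S$, where $r$ is $e$ times its thickness. For these chains, $\sum r_i=e\,\delta(\Upsilon_{nc})$ and $\sum1/r_i\leq\nu/e$.

Each fiber in $\Upsilon_{ct}$ occurs $e$ times in $S$. In the stable models of these fibers, every node of type $1$ cuts off a smooth elliptic curve. Let $T\subset S$ be the preimage of all these elliptic tails, which are disjoint because $g\geq3$. Over a tail attached at a node of thickness $m$ lies a curve $C$, made of an elliptic curve and a chain of $m-1$ rational curves. We have $\chit(C)=m-1$, $K_S\cdot C=1$ and $C^2=-1$, so
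\[
3\chit(C)+(2K_S+C)\cdot C=3m-2\geq m.
\]
The numbers $m$ add up to $e\,\delta_1(\Upsilon_{ct})$. Theorem \ref{miyaoka} now gives
\[
eK_f^2+8(g-1)(e-2)+e\,\delta_1(\Upsilon_{ct})\leq12(g-1)(e-2)+3e\,\delta(\Upsilon_{ct})+\frac{3\nu}e.
\]
Since $w=3\delta(\Upsilon_{ct})-\delta_1(\Upsilon_{ct})$, this is \eqref{equpper}.
\end{proof}

\subsection{The multiplication map and the hyperelliptic formula}\label{seclower}
Consider the multiplication map
\[
\mu:S^2f_*\omega_{X/\bbp^1}\longrightarrow f_*\omega_{X/\bbp^1}^{\otimes2}.
\]
Max Noether's theorem says that $S^2H^0(K_C)\to H^0(2K_C)$ is onto for every smooth non-hyperelliptic curve $C$. So $\mu$ is generically surjective when the general fiber is not hyperelliptic.

\begin{lemma}\label{det}
Let $\mathcal V\subseteq S^2f_*\omega_{X/\bbp^1}$ be a subbundle of rank $3g-3$ on which $\mu$ is generically an isomorphism. Then
\[
K_f^2-w\geq\deg\mathcal V-\chi_f.
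\]
\end{lemma}
\begin{proof}
The determinant of $\mu|_{\mathcal V}$ has $K_f^2+\chi_f-\deg\mathcal V$ zeros. It is therefore enough to show that the maximal minors of $\mu$ vanish to order at least $2\delta_1(F)+3\delta_h(F)$ at the point below any $F\in\Upsilon_{ct}$.

Near this point, the stable model of $f$ and the map $\mu$ are pulled back from the Kuranishi family of $\overline F$. The base of that family is smooth. It has one coordinate $t_j$ for each node of $\overline F$, and the pull-back of $t_j$ vanishes to order the thickness of that node.

Suppose the $j$-th node has type $i$. The general curve over $\{t_j=0\}$ consists of smooth curves $C_1,C_2$ of genera $i,g-i$ meeting at one point. Its space of canonical sections is $H^0(K_{C_1})\oplus H^0(K_{C_2})$, and sections from different summands have product zero. So the rank of the multiplication map on this curve is at most
\[
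h^0(2K_{C_1})+h^0(2K_{C_2})=3g-3-c_j,\qquad
c_j=\begin{cases}2&\text{if }i=1,\\3&\text{if }i\geq2.\end{cases}
\]
A square matrix of corank at least $c_j$ along $\{t_j=0\}$ has determinant divisible by $t_j^{c_j}$. Hence every maximal minor is divisible by $\prod_jt_j^{c_j}$. The pull-back of this product vanishes to order $2\delta_1(F)+3\delta_h(F)$.
\end{proof}

If the general fiber is hyperelliptic, its involution extends to an involution $\iota$ of the stable model. The non-separating nodes of a stable fiber are then of two kinds (cf. \cite[\S\,4]{CH88}):
\begin{enumerate}
\item[(a)] nodes fixed by $\iota$, whose two branches are exchanged;
\item[(b)] pairs of nodes exchanged by $\iota$, which cut the fiber into parts of genera $j$ and $g-1-j$, with $1\leq j\leq(g-1)/2$.
\end{enumerate}
Let $\xi_0$ be the number of nodes as in (a), and $\xi_j$ the number of pairs as in (b), both counted with their thickness. Write $\delta_i$ for the total number of nodes of type $i\geq1$ in the fibers of $f$. Thus $\delta_f=\xi_0+2\sum_{j\geq1}\xi_j+\sum_{i\geq1}\delta_i$. Cornalba and Harris proved the following formula by means of the discriminant of the branch points.

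\begin{theorem}[{\cite[Proposition 4.7]{CH88}}]\label{CH}
If the general fiber is hyperelliptic, then
\[
(8g+4)\chi_f=g\,\xi_0+\sum_{j\geq1}2(j+1)(g-j)\,\xi_j+\sum_{i\geq1}4i(g-i)\,\delta_i.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}\label{secproof}
Suppose that $g\geq4$ and $s_{nc}\leq4$. Lemmas \ref{four} and \ref{upper} then apply.

\smallskip
\emph{Case 1: the general fiber $F$ is not hyperelliptic.}
The splitting in Lemma \ref{four} gives a basis $\omega_1,\dots,\omega_g$ of $H^0(K_F)$, whose first $g-q$ members come from the summands $\calo(1)$. The span of these members has $g-q$ distinct vanishing orders at a point of $F$. Their products therefore span a space of dimension at least $2(g-q)-1$.

Choose $2(g-q)-1$ independent products $\omega_i\omega_j$ with $i,j\leq g-q$. By Noether's theorem, further products $\omega_i\omega_j$ complete them to a basis of $H^0(2K_F)$. Let $\mathcal V$ be the sum of the $3g-3$ corresponding line summands of $S^2f_*\omega_{X/\bbp^1}$. The first $2(g-q)-1$ have degree $2$. The others have degree at least $1$, except for at most $q$ of degree $0$. So $\deg\mathcal V\geq5g-4-3q$, and Lemma \ref{det} gives
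\begin{equation}\label{low}
K_f^2-w\geq4g-4-2q.
\end{equation}
On the other hand, $\nu\leq\delta(\Upsilon_{nc})=12(g-q)-K_f^2-\delta(\Upsilon_{ct})$. Substituting this into \eqref{equpper} with $e=6$, we find
\begin{equation}\label{up}
13(K_f^2-w)+w+\delta(\Upsilon_{ct})\leq44g-32-12q.
\end{equation}
Together, \eqref{low} and \eqref{up} give
\begin{equation}\label{final}
8g+w+\delta(\Upsilon_{ct})\leq20+14q\leq34,
\end{equation}
which is impossible for $g\geq5$.

Let $g=4$. Each node in $\Upsilon_{ct}$ adds at least $3$ to the left side of \eqref{final}, so $q=1$ and $w=0$. Then \eqref{up} reads $13K_f^2\leq132$, whence $(K_X+F)^2=K_f^2-12<0$. But $K_X+F$ is nef (cf. \cite{TTZ}). Indeed, it is effective by Lemma \ref{four}. An irreducible curve $C$ with $(K_X+F)\cdot C<0$ would thus have $C^2<0$ and $K_X\cdot C<0$. It would be a $(-1)$-curve with $F\cdot C=0$, contrary to relative minimality.

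\smallskip
\emph{Case 2: the general fiber is hyperelliptic.}
Eliminating $\xi_0$ between Theorem \ref{CH} and $12\chi_f=K_f^2+\delta_f$ gives
\[
K_f^2=\frac{4(g-1)}g\chi_f+\sum_{i\geq1}\Big(\frac{4i(g-i)}g-1\Big)\delta_i+\sum_{j\geq1}\frac{2j(g-1-j)}g\,\xi_j.
\]
Since $g\geq4$, the coefficient of $\delta_1$ is at least $2$, those of the other $\delta_i$ are at least $3$, and those of the $\xi_j$ are at least $1$. Put $\xi=\sum_{j\geq1}\xi_j$, and let $\delta'$ be the number of separating nodes in $\Upsilon_{nc}$. Then
\begin{equation}\label{lowh}
K_f^2-w\geq\frac{4(g-1)}g(g-q)+\xi+2\delta'.
\end{equation}

To bound $\nu$, take $F\in\Upsilon_{nc}$ and normalize $\overline F$ at its $n$ nodes of kind (a). This does not change the quotient by $\iota$, which is connected. So $\iota$ permutes transitively the $c$ connected components of the new curve, and $c\leq2$. If $q=1$, then $\overline F$ has a single component of positive geometric genus. It is preserved by $\iota$, so $c=1$. In both cases $c\leq2-q$. The dual graph of $\overline F$ has first Betti number $g-q$, whence $n\leq g-q+c-1\leq g+1-2q$. Summing over the four fibers and adding the remaining nodes,
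\[
\nu\leq4(g+1-2q)+2\xi+\delta'.
\]
Now \eqref{equpper} with $e=3$ gives
\begin{equation}\label{uph}
K_f^2-w\leq\frac43(g-1)+\frac\nu3\leq\frac83(g-q)+\frac23\xi+\frac13\delta'.
\end{equation}
Comparing \eqref{lowh} and \eqref{uph}, we get $4(g-1)/g\leq8/3$, that is, $g\leq3$. This contradiction proves the theorem. \qed

\end{document}
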